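\documentstyle[aps,preprint]{revtex}
\tightenlines
\begin{document}

\title{Unitarity limit and the nature of the \boldmath{$\phi\to\gamma\pi\eta$} and
\boldmath{$\phi\to\gamma\pi^0\pi^0$} decays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the $\phi\to\gamma\pi\eta$ and $\phi\to\gamma\pi\pi$ decays below the $K^+K^-$ threshold. We show that unitarity and time reversal forbid the real $K^+K^-$ intermediate state to interfere with the dispersive part of the amplitude, whatever its origin. This gives a lower limit on the mass spectrum in terms of $BR(\phi\to K^+K^-)$ and the on-shell $K^+K^-$ amplitude at the same mass. The limit involves no form factor, subtraction constant or model of the scalar mesons. It holds up to a remainder which we isolate and estimate, and it is saturated at threshold to leading order in the kaon velocity. With the KLOE spectra it bounds the $K^+K^-$ amplitude from above without a fit. With hadronic amplitudes from other reactions, the real $K^+K^-$ state alone gives 62--83\% of the $\pi\eta$ rate just below threshold. The ``no structure'' fit, which $\chi^2$ does not reject, therefore cannot be read as direct production. This part of the rate is independent of the size of the $a_0(980)$ and $f_0(980)$ mesons.
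\end{abstract}

\section{Introduction}

The decays $\phi\to\gamma\pi\eta$ and $\phi\to\gamma\pi\pi$ were proposed in Ref.~\cite{AI} as a probe of the $a_0(980)$ and $f_0(980)$ mesons, with the $K^+K^-$ loop as their mechanism. The KLOE detector gives $BR(\phi\to\gamma\pi^0\pi^0)=(1.09\pm0.03\pm0.05)\cdot10^{-4}$ \cite{kloe02} and $BR(\phi\to\gamma\pi^0\eta)=(7.06\pm0.22)\cdot10^{-5}$ \cite{kloe09}, and both mass spectra are tabulated.

Achasov \cite{A,AG} argued that the spectra establish the loop mechanism. Gauge invariance suppresses the amplitude at small photon energy $\omega$, and a form factor $1/(1+R^2\omega^2)$ overcomes the suppression only for $R\approx100$ GeV$^{-1}$. He took the mechanism as evidence for compact four-quark states. This argument does not control interference with nonresonant terms. Indeed, a point-like $\phi a_0\gamma$ coupling with a polynomial background \cite{NS} fits the KLOE $\pi\eta$ data with probability 31\%, against 10\% for the loop \cite{kloe09}.

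The most complete treatments now are the dispersive analyses of $\pi^0\eta$ \cite{M} and $\pi^0\pi^0$ \cite{HDV}. The latter finds that kaon Born rescattering dominates. Both describe the data with two fitted subtraction constants. They require an Omn\`es matrix, and hence an input for scattering at all energies, as well as a model of the left-hand cuts. The inference about compactness has been disputed \cite{K,AK,GHN}.

Our result is an inequality that needs none of this input. Let $m$ be the mass of the hadronic system, $M$ the $\phi$ mass and $m_K$ the charged kaon mass. For $m\leq2m_K$,
\begin{equation}
\frac{dBR(\phi\to\gamma\pi\pi)}{dm}+\frac{dBR(\phi\to\gamma\pi^0\eta)}{dm}
\geq C(m)\,b(m),
\label{main}
\end{equation}
where
\begin{eqnarray}
&&C(m)=\frac{2\alpha}{\pi}\,BR(\phi\to K^+K^-)\,\frac{h^2}{\beta^3}\,
\frac{m^2}{M^2-m^2},\nonumber\\
&&\beta=\sqrt{1-4m_K^2/M^2},\qquad h=\beta-(1-\beta^2)\,{\rm artanh}\,\beta .
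\label{C}
\end{eqnarray}
The length $b(m)$ is defined in Eq.~(\ref{b}). Near threshold it is the imaginary part of the $S$-wave $K^+K^-$ scattering amplitude. The exact form of the inequality, with its remainder, is Eq.~(\ref{exact}).

Some ingredients are known. Ref.~\cite{AI} noted that Low's theorem \cite{low} fixes the imaginary part of the loop. The product of the loop and the on-shell amplitude is used in unitarized chiral models \cite{marco,oller}. Refs.~\cite{M,HDV} point out that Watson's theorem fails in these decays. Bounding a rate by an absorptive part is familiar from $K_L\to\mu^+\mu^-$ \cite{sehgal}. What we add is that the bound holds for the full observed spectrum, with broad overlapping resonances, backgrounds and $a_0$--$f_0$ mixing present. We have not found this statement, or the limits drawn from it below, in the literature.

In Sec.~II we derive Eq.~(\ref{main}). In Sec.~III we compare it with the data. In Sec.~IV we show that it is saturated at threshold and discuss what it implies for the nature of the scalar mesons.

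\section{Interference between the real \boldmath{$K^+K^-$} intermediate state and the rest of the amplitude}

We work to first order in the electric charge $e$ and assume time-reversal invariance. We neglect the $G$-parity violating $\phi\to\pi\pi$ amplitude and nonresonant $e^+e^-$ annihilation. The $K^+$--$K^0$ mass difference is kept.

Let $j$ label the open $0^{++}$ channels at mass $m\leq2m_K$. In practice these are isoscalar $\pi\pi$ and $\pi^0\eta$; any other open channel would be added on both sides of Eq.~(\ref{main}). Let $\Phi_j=p_j/(4\pi m)$ be the two-body phase space, halved for identical particles. In the $\phi$ rest frame choose real polarization vectors $\vec\xi$ for the $\phi$ and $\vec\epsilon$ for the photon, with $\vec\epsilon\cdot\vec k=0$. Gauge invariance and parity allow one structure for a scalar final state, so the decay amplitude is $(\vec\epsilon\cdot\vec\xi)A_j/\sqrt{\Phi_j}$. The $S$-wave contribution to the spectrum is
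\begin{equation}
\frac{d\Gamma_0}{dm}=\frac{m\omega}{12\pi^2M^2}\,\|A\|^2,\qquad
\|A\|^2=\sum_j|A_j|^2,\qquad\omega=\frac{M^2-m^2}{2M}.
\label{rate}
\end{equation}
Higher waves of the hadronic system add positive terms after the angular integration.

Write the $S$-wave invariant amplitude of $K^+K^-\to j$, continued below threshold, as $T_j/\sqrt{\Phi_j}$, and define
\begin{equation}
b(m)=\sum_jb_j(m),\qquad b_j(m)=\frac{|T_j|^2}{16\pi m}.
\label{b}
\end{equation}
Let $S$ be the unitary symmetric scattering matrix of the channels $j$. Unitarity continued below threshold \cite{mandelstam} gives $T=ST^*$. It also gives $b={\rm Im}f$, where $f$ is the $S$-wave $K^+K^-$ elastic amplitude, normalized to the scattering length at threshold. The last equality holds above the two-pion exchange cut, $m>2\sqrt{m_K^2-m_\pi^2}\approx0.95$ GeV.

{\it The unitarity relation.} Consider all $1^{--}$ channels, hadronic and radiative, at total energy $\sqrt{q^2}$ near the $\phi$ peak. Their $K$ matrix has the form $K=K_0+uu^T/(M_0^2-q^2)$. Here $u$ is real, and the real symmetric matrix $K_0$ describes nonresonant scattering. Production through the $\phi$ has amplitudes proportional to $(1-iK)^{-1}u$.

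The vector $(1-iK)(1-iK_0)^{-1}u$ is a multiple of $u$. Up to a factor common to all channels, the amplitudes are therefore ${\cal A}=(1-iK_0)^{-1}u$. Consequently
\begin{equation}
{\cal A}={\cal S}{\cal A}^*,\qquad{\cal S}=(1-iK_0)^{-1}(1+iK_0).
\label{watson}
\end{equation}
No expansion in the $\phi$ width has been made. One may read $M$ as $\sqrt{q^2}$, in which case Eq.~(\ref{main}) compares the radiative and $K^+K^-$ rates at the same energy.

Take the $\gamma j$ component of Eq.~(\ref{watson}). To first order in $e$ the photon is a spectator in $\gamma j\to\gamma j'$, so that
\begin{equation}
(\vec\epsilon\cdot\vec\xi)\,(A-SA^*)_j=i\sum_n\int d\Phi_n\,R_{jn}\,{\cal A}_n^* .
\label{unit}
\end{equation}
The sum runs over the hadronic states $n=K^+K^-,\ K^0\bar K^0,\ 3\pi,\ldots$ The quantity $R_{jn}/\sqrt{\Phi_j}$ is the amplitude of $n\to\gamma j$ with the $\phi$ pole removed.

{\it The $K^+K^-$ term.} For $K^+(p_+)K^-(p_-)\to\gamma j$, gauge invariance and parity again allow one structure:
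\begin{equation}
R_j=e\left[(\epsilon p_+)(kp_-)-(\epsilon p_-)(kp_+)\right]
\left\{\frac{T_j(m)}{(kp_+)(kp_-)}+H_j\right\}.
\label{R}
\end{equation}
The residue at each kaon pole is the kaon charge times the on-shell amplitude at mass $m$. Hence $H_j$ has no kaon poles. For $K^0\bar K^0$ there is only a term of the type $H_j$.

Put $\vec p_\pm=\pm(M\beta/2)\vec n$ and $z=\vec n\cdot\vec k/\omega$. Then $kp_\pm=M\omega(1\mp\beta z)/2$. The pole part of Eq.~(\ref{R}) and the $\phi\to K^+K^-$ amplitude are
\begin{equation}
R_j^{\rm pole}=-\frac{2e\beta}{\omega}\,
\frac{\vec\epsilon\cdot\vec n}{1-\beta^2z^2}\,T_j,\qquad
{\cal A}_{K^+K^-}=-gM\beta\,(\vec\xi\cdot\vec n).
\end{equation}
The real constant $g$ is fixed by $\Gamma(\phi\to K^+K^-)=g^2\beta^3M/(48\pi)$. The phase space is $d\Phi=(\beta/8\pi)\,d\Omega/4\pi$, and
\begin{equation}
\int\frac{d\Omega}{4\pi}\,
\frac{(\vec\epsilon\cdot\vec n)(\vec\xi\cdot\vec n)}{1-\beta^2z^2}
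=\frac{\vec\epsilon\cdot\vec\xi}{4}\int_{-1}^1\frac{(1-z^2)\,dz}{1-\beta^2z^2}
=\frac{h}{2\beta^3}\,(\vec\epsilon\cdot\vec\xi).
\end{equation}
Equation (\ref{unit}) becomes
\begin{equation}
A-SA^*=2i\,(\ell\,T+r),\qquad\ell=\frac{egMh}{16\pi\omega}.
\label{key}
\end{equation}
The remainder $r$ is defined by this equation. It collects the $H$ terms, the small nonresonant phase of the $\phi\to K^+K^-$ vertex, and the nonkaonic intermediate states. As a check, $\ell$ coincides with the imaginary part of the point-like loop function of Ref.~\cite{AI}.

{\it Absence of interference.} Since $S$ is unitary and symmetric, its real and imaginary parts are commuting real symmetric matrices. Thus $S=Oe^{2i\delta}O^T$ with $O$ real orthogonal and $\delta$ diagonal. Put $U=Oe^{i\delta}O^T$, so that $U^2=S$ and $U^{-1}=U^*$. Multiplying Eq.~(\ref{key}) by $U^*$ gives
\begin{equation}
{\rm Im}\,(U^*A)=U^*(\ell T+r).
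\end{equation}
With the real vector $x={\rm Re}\,(U^*A)$ we obtain
\begin{equation}
\|A\|^2=\|x\|^2+\|\ell T+r\|^2 .
\label{pyth}
\end{equation}
The vector $x$ contains the real part of the loop, any direct coupling of the $\phi$ to the scalar mesons, and the dispersive part of any background. None of these can reduce the second term.

Insert Eq.~(\ref{pyth}) into Eq.~(\ref{rate}) and use $e^2=4\pi\alpha$. Since
\begin{equation}
\frac{m\omega}{12\pi^2M^2}\,\ell^2\,16\pi m\,b
=\frac{\alpha g^2h^2m^2b}{48\pi^2\omega}=\Gamma_\phi\,C(m)\,b(m),
\end{equation}
the triangle inequality gives, for $\Delta\leq1$,
\begin{equation}
\frac{dBR}{dm}\geq C(m)\,b(m)\,(1-\Delta)^2,\qquad
\Delta=\frac{\|r\|}{\ell\,\|T\|}.
\label{exact}
\end{equation}
For $r=0$ this is Eq.~(\ref{main}). It cannot be improved using Eq.~(\ref{key}) alone, because $A=i\ell T$ solves that equation.

The $a_0$--$f_0$ mixing is fully included in the sum over channels. If it is neglected, $S$ is diagonal and each channel obeys $dBR_j/dm\geq Cb_j$ separately. The phase of $A_j$ then differs from the elastic phase by an angle $\theta_j$ with $\sin^2\theta_j=Cb_j/(dBR_j/dm)$, the spectrum here being that of the $S$ wave.

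The behavior $\ell\propto1/\omega$ does not conflict with gauge invariance, since $\omega\geq M\beta^2/2=31.6$ MeV for $m\leq2m_K$. Above threshold the bremsstrahlung channel $\gamma K^+K^-$ enters $SA^*$ and cancels the pole at $\omega=0$.

{\it The remainder.} Equation (\ref{exact}) is exact under our assumptions. The size of $\Delta$ is an estimate, of the kind that accompanies any use of Low's theorem.

The term $H_j$ is multiplied, relative to the pole term, by $(kp_+)(kp_-)\leq M^2\omega^2/4$. Its relative size is thus of order $M^2\omega^2/\Lambda^4$, where $\Lambda$ is a hadronic scale. Nonresonant $P$-wave rescattering is of order $Q^3/\Lambda^3$, with $Q^2=M\omega/2$. For $\Lambda=m_\rho$ and $\omega<50$ MeV both are below 1\%.

The $3\pi$ state has no soft-photon pole, because three pions cannot have $J^P=0^+$. Its contribution is the absorptive part of the $\rho\pi$ background. For $\omega<100$ MeV, Ref.~\cite{A} quotes background branching ratios of $1.5\cdot10^{-6}$ for $\pi^0\eta$ and $6.4\cdot10^{-7}$ for $\pi^0\pi^0$. Scaling the spectrum as $\omega^3$ and taking $b=1$ fm, we find that the whole background amplitude is 7\% of $\ell\|T\|$ at $m=984$ MeV and 14\% at 970 MeV. The $\rho$ is far below its mass shell here, so we expect the absorptive part to be a few per cent.

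Coulomb corrections to the rate, which are of higher order in $e$, are of relative order $\pi\alpha/2\beta\approx5\%$. Altogether we allow about 20\% for the theoretical uncertainty of Eq.~(\ref{main}) just below threshold. From now on we put $r=0$.

\section{The unitarity limit and the \lowercase{\boldmath{$\phi\to\gamma\pi^0\eta$}} and \lowercase{\boldmath{$\phi\to\gamma\pi^0\pi^0$}} spectra}

Take $M=1019.46$ MeV, $m_K=493.68$ MeV and $BR(\phi\to K^+K^-)=0.49$. Then $\beta=0.2490$, $h=0.01042$ and
\begin{equation}
C(m)=1.60\cdot10^{-5}\,\frac{m^2}{M^2-m^2}
=8.12\cdot10^{-8}\,\frac{m^2}{M^2-m^2}\ \mbox{MeV}^{-1}\mbox{fm}^{-1}.
\label{Cnum}
\end{equation}

We use the unfolded spectra as published. The $\pi^0\pi^0$ bins 960--980 and 980--1000 MeV contain $64.7\pm5.3$ and $22.0\pm2.5$ in units of $10^{-8}$ MeV$^{-1}$ \cite{kloe02}. They are multiplied by 3 to give $\pi\pi$. The $\pi^0\eta$ bins are 6.35 MeV wide. The seven bins centered from 958.35 to 996.47 MeV contain 5.40, 5.44, 5.35, 4.94, 4.02, 2.80 and 1.51 in units of $10^{-7}$ MeV$^{-1}$ \cite{kloe09}. Bins crossing the edge of a window are divided in proportion.

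Integrating Eq.~(\ref{main}) over a window bounds the average $\langle b\rangle$, taken with weight $C$ over the part of the window below $2m_K$. The results are in Table~\ref{lim}. These limits use no hadronic amplitude and no fit. A scattering matrix that exceeds them by more than the uncertainties cannot be reconciled with the data by any change of the dispersive part of the production amplitude.

\begin{table}
\caption{Upper limits on $\langle b\rangle$, with experimental errors only. The last column is the share of the measured rate given by the real $K^+K^-$ state, for the lower and the higher inputs of Table~\ref{had}. The last row neglects $a_0$--$f_0$ mixing.}
\label{lim}
\begin{tabular}{lccccc}
channel & window, MeV & $10^5\,BR$ & $10^5\int C\,dm$, fm$^{-1}$ & limit, fm & share\\
\hline
$\pi\pi+\pi^0\eta$ & 960--980 & $4.93\pm0.32$ & 1.576 & $3.1\pm0.2$ & 21--40\%\\
$\pi\pi+\pi^0\eta$ & 980--1000 & $1.88\pm0.16$ & 0.809 & $2.3\pm0.2$ & 45--61\%\\
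$\pi^0\eta$ & 980.6--986.9 & $0.255\pm0.014$ & 0.699 & $0.37\pm0.02$ & 62--83\%\\
\end{tabular}
\end{table}

To find how much of the rate is due to the real $K^+K^-$ state, we need $b$ from other reactions. This step depends on parametrizations, so we use two for each isospin. Let $\kappa_{+,0}=\sqrt{m_{K^{+,0}}^2-m^2/4}$, with $m_{K^0}=497.61$ MeV, and let $\rho_j=2p_j/m$. The $K^+K^-$ amplitude is half the sum of the two isospin amplitudes. The Flatt\'e form therefore gives
\begin{equation}
b_j=\frac{g_1^2g_2^2\,\rho_j}{m\,|D|^2},\qquad
D=m_R^2-m^2+g_2^2\,\frac{\kappa_++\kappa_0}{m}-ig_1^2\rho_j .
\label{flatte}
\end{equation}
We take the $f_0$ parameters from $J/\psi$ decays \cite{bes}, reading their $g_1$ as 0.165 GeV$^2$. We take the $a_0$ parameters from two analyses of $p\bar p$ annihilation \cite{cb,bugg}.

The second isoscalar input is the zero-range amplitude with the pole at $996-25i$ MeV found from $\pi\pi$ dispersion relations \cite{gkpy}. For the average kaon mass this pole lies at $\kappa_p=(72+86i)$ MeV, and
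\begin{equation}
b_{\pi\pi}=\frac12\,{\rm Im}\,\frac{1}{(\kappa_++\kappa_0)/2-\kappa_p}.
\label{zr}
\end{equation}

Table~\ref{had} lists $b_j$ at the centers of the subthreshold intervals, which we use in place of the averages. The resulting shares are in Table~\ref{lim}. Their ranges show the spread of central values and are not confidence intervals. In the window 980--1000 MeV all events above threshold count in the denominator only, so that share is conservative.

\begin{table}
\caption{Hadronic inputs. Masses are in GeV, $g_i^2$ in GeV$^2$ and $b_j$ in fm.}
\label{had}
\begin{tabular}{llccccc}
channel & source & $m_R$ & $g_1^2$ & $g_2^2$ & $b_j(970)$ & $b_j(983.8)$\\
\hline
$\pi\pi$ & Ref.~\cite{bes} & 0.965 & 0.165 & 0.695 & 0.51 & 0.81\\
$\pi\pi$ & Eq.~(\ref{zr}) & & & & 1.03 & 1.12\\
$\pi^0\eta$ & Ref.~\cite{cb} & 0.999 & 0.105 & 0.108 & 0.14 & 0.23\\
$\pi^0\eta$ & Ref.~\cite{bugg} & 0.999 & 0.221 & 0.256 & 0.23 & 0.30\\
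\end{tabular}
\end{table}

The ``no structure'' fit can be tested with its own parameters. It has $m_{a_0}=982.5$ MeV, $g_{a_0\eta\pi^0}=2.46$ GeV and $g_{a_0K^+K^-}=2.01\pm0.29$ GeV \cite{kloe09}. In Eq.~(\ref{flatte}) these correspond to $g_1^2=g_{a_0\eta\pi^0}^2/16\pi=0.120$ GeV$^2$ and $g_2^2=g_{a_0K^+K^-}^2/8\pi=0.161$ GeV$^2$. They give $b_{\pi\eta}=0.39$ fm at 983.8 MeV.

The real $K^+K^-$ state, which this model leaves out, then gives 107\% of the rate in that bin. It still gives 80\% if $g_{a_0K^+K^-}$ is lowered by its error. By Eq.~(\ref{pyth}) a direct coupling can only add to this. The fitted function may describe the spectrum well, but its $\phi a_0\gamma$ constant cannot be interpreted as a direct coupling that produces the peak.

\section{Conclusion}

The $K^+K^-$ intermediate state makes a contribution to the rate that is fixed by on-shell quantities and that no dispersive term can cancel. This conclusion does not depend on choosing a competing form factor or a background polynomial.

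At threshold the limit is nearly an equality. Let $G$ be the point-like loop function of Ref.~\cite{AI}, with ${\rm Im}\,G=\ell$, and write the full amplitude as
\begin{equation}
A=G\,T+\omega\,Ud .
\end{equation}
Since $U^*T$ is real, Eq.~(\ref{key}) makes $d$ real. The factor $\omega$ is the one gauge invariance requires of a term outside the loop. At $m=2m_K$ the loop function reduces to
\begin{equation}
G=\frac{eg}{8\pi^2}\left[(L-1)^2-\beta^2L^2+\frac{i\pi h}{\beta^2}\right],\qquad
L=\frac{{\rm artanh}\,\beta}{\beta}.
\end{equation}
For $\beta\to0$ we have $\ell\to eg\beta/12\pi$, whereas ${\rm Re}\,G$ and $\omega$ are of order $\beta^2$. Suppose that $T\neq0$ and that $d$ stays bounded in this limit, as it does for a short-range mechanism. Then $\|x\|/\ell=O(\beta)$, and Eq.~(\ref{pyth}) gives
\begin{equation}
\left.\frac{dBR_0}{dm}\right|_{m=2m_K}
=C(2m_K)\;{\rm Im}\,a_{K^+K^-}\left[1+O(\beta^2)\right].
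\label{thr}
\end{equation}
Here $BR_0$ is the $S$-wave part and $a_{K^+K^-}=f(2m_K)$ is the scattering length.

The dominance of the real $K^+K^-$ state at threshold is thus a low-energy theorem, and short-range production enters only quadratically. For the physical $\beta$ the point-like loop has ${\rm Re}\,G/{\rm Im}\,G=-0.12$ and exceeds the limit by 1.5\%. A spectrum measured with finer resolution at threshold would determine ${\rm Im}\,a_{K^+K^-}$ through Eq.~(\ref{thr}).

We examine the bearing of this on the nature of the scalar mesons in two ways: i) through the distances involved and ii) through the rate for a narrow state.

i) In the nonrelativistic limit the pole term is a dipole integral, as in external radiative capture \cite{CD}. Let $p=M\beta/2$, $\kappa=\kappa_+$ and $\hat\jmath_1(y)=\sin y/y-\cos y$. Since $p^2+\kappa^2=Q^2$, the integral over the $K^+K^-$ separation $s$ is
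\begin{equation}
I=\int_0^\infty s\,\hat\jmath_1(ps)\,e^{-\kappa s}\,ds=\frac{2p^2}{Q^4}.
\label{dip}
\end{equation}
Because $|\hat\jmath_1(y)|\leq y^2/3$, separations $s<R$ contribute at most a fraction $(QR)^4/24$ of $I$. For $R=1$ fm and $m=980$ MeV this is about 1\%.

The absorptive part is therefore generated by kaons far outside the range of the strong force. Two models with the same $T$ give the same absorptive part, whether their states are compact or extended. The near-threshold rate is evidence for a strong coupling to $K\bar K$. Contrary to the inference of Ref.~\cite{A}, the presence of this mechanism is not evidence for compactness.

ii) Let a narrow state of mass $m_S<2m_K$ have a $K^+K^-$ radial wave function with the tail $Ne^{-\kappa s}$. Near its pole $f=4N^2/(m_S^2-m^2-i0)$, so that $\int b\,dm=2\pi N^2/m_S$. Put $P=N^2/2\kappa$. In the zero-range limit $P$ is Weinberg's probability of the $K^+K^-$ component \cite{W}. Equations (\ref{main}) and (\ref{Cnum}) give
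\begin{equation}
BR(\phi\to\gamma S)\geq\frac{4\pi\kappa P}{m_S}\,C(m_S)\geq1.5\cdot10^{-4}\,P,
\label{mol}
\end{equation}
where the last inequality holds for $960\leq m_S\leq980$ MeV.

The normalization can be checked independently. The dipole formula gives $\Gamma=(4\alpha/9)\,\omega^3N^2I^2\,\Gamma_K/2\beta$, with $\Gamma_K=\Gamma(\phi\to K^+K^-)$. Using $Q^2=m_K\omega$ and $p=m_K\beta$, this is $\Gamma=8\alpha\beta^3N^2\Gamma_K/9\omega$. The same expression follows from Eq.~(\ref{mol}) at small $\beta$, where $h\to2\beta^3/3$.

The probability of finding $K^+K^-$ outside the range of the force is at most $P$. For a nodeless state in a short-range local potential $V\leq0$ one can say more. The Schr\"odinger equation gives
\begin{equation}
u(s)=Ne^{-\kappa s}+\frac{m_K}{\kappa}\int_s^\infty
\sinh[\kappa(s'-s)]\,V(s')\,u(s')\,ds'\leq Ne^{-\kappa s},
\end{equation}
so $P$ is at least the entire $K^+K^-$ probability. A narrow molecule of definite isospin in this mass range therefore has $BR\geq7.5\cdot10^{-5}$, whatever the shape of such a potential. The estimate $4\cdot10^{-5}$ of Ref.~\cite{CIK} lies below this limit. Refs.~\cite{K,GHN} argued against the suppression by calculating the full loop. Equation (\ref{mol}) does not use the real part, on which their dispute with Ref.~\cite{AK} turns.

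The result has limits. It applies only below the $K^+K^-$ threshold, and its remainder is estimated rather than bounded. The shares in Table~\ref{lim} inherit the uncertainty of the hadronic amplitudes. Away from threshold the dispersive part carries most of the rate and must still be taken from analyses such as Refs.~\cite{M,HDV}. Finally, the inequality does not decide between the four-quark and molecular pictures. These can differ in the on-shell $K\bar K$ amplitude, which Eqs.~(\ref{main}) and (\ref{thr}) constrain directly.

\end{document}
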